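\documentclass[review]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newproof{pf}{Proof}
\newdefinition{rmk}{Remark}

\begin{document}

\begin{frontmatter}

\title{Packing Unit Triangles into a Large Triangle with Bounded Waste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Erd\H{o}s and Graham, Roth and Vaughan proved that the area wasted in packing a large square with unit squares is unbounded. We settle the corresponding problem for triangles, where the answer is the opposite: for every real $x>0$, an equilateral triangle of side $x$ holds more than $x^2-10$ unit equilateral triangles. More generally, if $K$ is any triangle or any non-rectangular parallelogram, then $xK$ can be packed, and also covered, by congruent copies of $K$ with waste $O(1)$. For every triangle we also determine all convex containers that admit waste $o(x)$. If one of its angles is an irrational multiple of $\pi$, then every convex container does, including the disc.
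\end{abstract}

\end{frontmatter}

\section{Introduction}

Erd\H{o}s and Graham \cite{EG} discovered in 1975 that slightly tilted unit squares can fill a square of side $x$ up to an area $O(x^{7/11})$, although the obvious packing may waste an area of order $x$. The exponent was lowered by Chung and Graham \cite{CG}, then to $5/8$ by Wang, Dong and Li \cite{WDL}, and recently to $3/5$ by Bui \cite{Bui} and McClenagan \cite{McC}. Roth and Vaughan \cite{RV} showed that the waste is at least a constant times $x^{1/2}$ when $x$ is half an odd integer. Both \cite{CG} and \cite{WDL} also treat the dual problem of covering.

These results concern squares, and the extension to other shapes is listed as open in \cite{Bui}. The first case to consider is the equilateral triangle. Good packings of a small number of unit triangles are collected in \cite{Fri}, but we know of no published bound better than $O(x)$ for general $x$. The same is true for packing and for covering with non-rectangular parallelograms. Coverings of a large triangle by translates of $\pm K$ are well understood through the work of Conway and Soifer \cite{CS}, Baek and Lee \cite{BL} and Boyer \cite{Boy}, and we claim nothing new for that case.

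We prove that both kinds of waste are $O(1)$ for all triangles and all non-rectangular parallelograms (Theorems \ref{t:1} and \ref{t:4}). This order is optimal, since the number of tiles is an integer. For the side $s(N)$ of the smallest equilateral triangle holding $N$ unit ones, we obtain
\[
\sqrt N\le s(N)\le\sqrt{N+9}
\]
for every $N$ (Theorem \ref{t:2}). We also decide, for every triangle and every convex container, whether the waste is linear or sublinear (Theorem \ref{t:3}). The method comes from \cite{WDL}, which builds on \cite{EG,CG}: a non-integer width is absorbed by tilting stacks, and neighbouring blocks are given such close tilts that their joints cost little. For an oblique tile a tilt changes widths to first order, so tilts of size $1/x$ and a bounded number of blocks turn out to be enough.

\section{Preliminary}\label{pre}

Throughout, $K$ is a triangle or a non-rectangular parallelogram. A \emph{tile} is a congruent copy of $K$, mirror images included. Write $S(A)$ for the area of a region $A$. Let $N(A)$ be the largest number of non-overlapping tiles in $A$, and $N'(A)$ the least number of tiles covering $A$. Put
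\[
W(A)=S(A)-N(A)S(K),\qquad W'(A)=N'(A)S(K)-S(A).
\]
Both functions are subadditive when $A$ is cut into pieces. Suppose that $A$ is bounded by finitely many curves of total length $L$. Selecting tiles from a periodic tiling gives the trivial bound
\begin{equation}\label{e:triv}
W(xA),\ W'(xA)\le CLx\qquad\text{for large }x,
\end{equation}
where $C$ depends only on $K$.

Two copies of a triangle form a parallelogram having any chosen angle of that triangle. So the basic object is a parallelogram with an acute angle $\varphi$. We take the two sides at this angle as the basis of coordinates $(u,v)$. The parallelogram becomes $U=[0,1]^2$, and a \emph{box} is a product of two intervals. In these coordinates the Euclidean rotation through $\theta$ is
\begin{equation}\label{e:rot}
R_\theta=\begin{pmatrix}\rho_-&-p\sin\theta\\ q\sin\theta&\rho_+\end{pmatrix},
\qquad \rho_\pm=\cos\theta\pm c\sin\theta .
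\end{equation}
Here $c=\cot\varphi>0$, $p=l_2/(l_1\sin\varphi)$ and $q=l_1/(l_2\sin\varphi)$, where $l_1,l_2$ are the side lengths. Since $\det R_\theta=1$,
\begin{equation}\label{e:det}
\rho_+\rho_-=1-pq\sin^2\theta .
\end{equation}

The arrangement in the next lemma is a variant of the classical tiling by squares of two sizes. Packings with small holes of this kind were also used by Tao \cite{Tao}.

\begin{lem}\label{l:1}
Translate $U$ by the lattice spanned by $(1,s)$ and $(-t,1)$. The translates form a packing if $st\ge0$. They cover the plane if $st\le0$ and $|s|,|t|\le\frac12$.
\end{lem}

\begin{pf}
For $(i,j)\ne(0,0)$, the translate by $(i-tj,\,si+j)$ overlaps $U$ exactly when both coordinates have absolute value less than $1$. This forces $tij>0$ and $sij<0$. Hence we have a packing when $st\ge0$. When $st=0$ the lattice has determinant $1$, so this packing is a tiling.

Let $st<0$ and $|s|,|t|\le\frac12$. An overlap requires $|i|<1+|j|/2$ and $|j|<1+|i|/2$, so $|i|=|j|=1$. Thus $U$ overlaps just two translates $U\pm z$, each in area $|st|$. The translates of $U\setminus(U+z)$ do not overlap, and their area $1-|st|$ equals the determinant of the lattice. So they tile the plane. \qed
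\end{pf}

Suppose that $\rho_\pm>0$. The map $R_\theta^{-1}$ sends $(1/\rho_+,0)$ to $(1,-q\sin\theta/\rho_+)$ and $(0,1/\rho_-)$ to $(p\sin\theta/\rho_-,1)$. By Lemma \ref{l:1}, the parallelograms
\[
R_\theta U+(i/\rho_+,\ j/\rho_-),\qquad 0\le i<m,\quad 0\le j<n,
\]
do not overlap. We call them the \emph{tilted array} with $m$ columns and $n$ rows. The smallest box containing it has
\begin{equation}\label{e:size}
\text{width }\ \frac{m-1}{\rho_+}+\rho_-+p|\sin\theta|,\qquad
\text{height }\ \frac{n-1}{\rho_-}+\rho_++q|\sin\theta| .
\end{equation}
Because $c\neq0$, a small tilt trades width for height at almost no cost in area.

\section{Packing Waste Problem}\label{PWP}

The main result of this section is Theorem \ref{t:1}. It is stated for three kinds of regions.

\begin{description}
\item[Type 1 shape] A box $T_1$ whose side lengths have ratio between $1/M$ and $M$.
\item[Type 2 shape] A finite union $T_2$ of polygons whose sides are parallel to sides of $K$.
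\item[Type 3 shape] A region $T_3=\{0\le u\le a,\ 0\le v\le g(u)\}$, where $a\le g\le 2a$ and $g$ has Lipschitz constant at most $\varepsilon\in(0,1]$.
\end{description}
In Types 1 and 3 the coordinates may belong to any acute angle of $K$.

\begin{thm}\label{t:1}
Let $K$ be a triangle or a non-rectangular parallelogram. Then
\begin{enumerate}[(i)]
\item $W(T_1)$ is bounded by a constant depending only on $K$ and $M$.
\item $W(xT_2)=O(1)$ for each fixed $T_2$.
\item $W(xT_3)\le C\sqrt\varepsilon\,ax$ for large $x$, where $C$ depends only on $K$.
\end{enumerate}
In particular, $W(xK)=O(1)$.
\end{thm}

\begin{pf}
(i) Let the box have width $a$ and height $b$. After cutting it into a bounded number of narrower boxes, we may assume $4a\le b=O(a)$. We may also assume that $a$ is large. Put $m_1=\lfloor a\rfloor$ and $m_2=m_1+1$. Every integer $N$ with $|N-ab|\le a$ can be written as
\begin{equation}\label{e:N}
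N=m_1n_1+m_2n_2,\qquad n_1,n_2\ \text{positive integers of order }a .
\end{equation}
Indeed, choose $n_2\equiv N\pmod{m_1}$ with $m_1\le n_2<2m_1$. Then $N-m_2n_2$ is a multiple of $m_1$ and is at least $a^2$.

For $k=1,2$, consider the tilted array with $m_k$ columns and $n_k$ rows. By \eqref{e:size} its width is
\[
m_k/\rho_++O(\theta)=m_k\bigl(1-c\theta+O(\theta^2)\bigr)+O(\theta).
\]
By continuity, this equals $a$ for some $\theta=\theta_k=O(1/a)$. For this tilt $\rho_+=m_k/a+O(a^{-2})$, and \eqref{e:det} gives $1/\rho_-=m_k/a+O(a^{-2})$. The height of the array is therefore $m_kn_k/a+O(1/a)$.

Place one array above the other. Their total height is at most $(N+D)/a$, with a constant $D$ independent of $N$. Hence $N=\lfloor ab-D\rfloor$ copies of $U$ fit into the box.

(ii) If $K$ is a parallelogram, cut $T_2$ into boxes and apply (i). Let $K$ be a triangle. Cut $T_2$ into trapezoids and triangles by lines parallel to the longest side of $K$. Each trapezoid is a parallelogram or splits into a parallelogram and a triangle. Both angles at the longest side are acute, so all these parallelograms are of Type 1. All the triangles are homothetic to $\pm K$.

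It remains to pack a triangle $\{u,v\ge0,\ u+v\le y\}$. Choose integers $a,b$ with $a+b=\lfloor y\rfloor$ and $|a-b|\le1$. The corners $u\ge y-a$ and $v\ge y-b$ are tiled exactly by $a^2$ and $b^2$ tiles. The rest is the box $[0,y-a]\times[0,y-b]$ with a corner of bounded size removed. Pack this box by (i), and discard the $O(1)$ tiles that meet the removed corner.

(iii) Let $L=\lceil\varepsilon^{-1/2}\rceil$. Cut $xT_3$ into columns of width $L$, the last one having width in $[L,2L)$. Level the top of each column at its lowest point. This loses an area $O(\varepsilon L^2)=O(1)$ per column.

Each column but the last is now the union of a box with integer sides, which has no waste, and a box with sides in $[L,2L]$. The last column splits into $O(ax/L)$ boxes with sides in $[L,2L]$. By (i), the total waste is $O(ax/L)$. \qed
\end{pf}

\begin{rmk}
Let $f(n)$ be the largest sum of the similarity ratios of $n$ non-overlapping similar copies of $K$ inside $K$. Erd\H{o}s asked whether $f(k^2+1)=k$ for the square, and Singh \cite{Sin} considers the same function for parallelograms. For a non-rectangular parallelogram, tilted arrays give
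\[
f(k^2+1)=k+\frac1{2k}+O(k^{-2}).
\]
The upper bound $\sqrt{k^2+1}$ follows from the Cauchy--Schwarz inequality. For the lower bound, put a row of $k+1$ copies of ratio $k/(k+1)$ into $[0,k]^2$. A box of size $k\times k^2/(k+1)$ remains. Choose $\theta=O(k^{-2})$ with $\rho_+/\rho_-=k^2/(k^2-1)$, so that $\rho_+=1+\frac12k^{-2}+O(k^{-4})$. By \eqref{e:size}, the array with $k$ columns and $k-1$ rows fits into this box after scaling by $\rho_+-O(k^{-3})$. The $k^2+1$ ratios add up to $k^2+\frac12+O(1/k)$, and we divide by $k$.
\end{rmk}

For the equilateral triangle, a good choice of the two corners lets a single array suffice.

\begin{thm}\label{t:2}
For every $x>0$, more than $x^2-10$ unit equilateral triangles can be packed into an equilateral triangle of side $x$. In particular, $s(N)\le\sqrt{N+9}$.
\end{thm}

\begin{pf}
Write $x=n+\delta$ with $n$ an integer and $0\le\delta<1$. Put $a=\lfloor\delta n\rfloor-3$ and $b=n-a$. Since $x^2<n^2+2a+9$, it is enough to pack $n^2+2a-1$ tiles. The obvious packing does this if $a\le0$, so let $a\ge1$.

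As before, tile two corners of $\{u,v\ge0,\ u+v\le x\}$ with $a^2$ and $b^2$ tiles. We shall fit a tilted array with $b+1$ columns and $a$ rows into the box $B=[0,b+\delta]\times[0,a+\delta]$.

1) \emph{The tilt.} Here $p=q=2c$, so $p\sin\theta=\rho_+-\rho_-$. Let $Y=(a+2)/\delta>3$ and $\tau=1/(Y+1)<\frac14$. Choose $\theta\in(0,\pi/6)$ with $\rho_-=1-\tau$, and write $\rho_+=1+\sigma$, where $\sigma>0$. Then \eqref{e:det} reads
\[
\tau-\sigma=\sigma^2+\sigma\tau+\tau^2 .
\]
Thus $r=\sigma/\tau$ satisfies $0<1-r<(1+r+r^2)/4$, which gives $\frac12<r<1$. With $X=1+1/\sigma$ we have
\[
\frac1{\rho_+}=1-\frac1X,\qquad \frac1{\rho_-}=1+\frac1Y,\qquad
X-Y=3+r+\frac1r\in\Bigl[5,\frac{11}2\Bigr].
\]
In particular $X>8$ and $\sigma<\frac17$.

2) \emph{The array fits into $B$.} As $\sigma<\tau<1/Y$, its height is
\[
(a-1)\Bigl(1+\frac1Y\Bigr)+1+2\sigma+\tau\le a+\frac{a+2}Y=a+\delta .
\]
Its width is $b+1+\sigma-b/X$. This is at most $b+\delta$ provided that $b\ge(1-\delta)X+1+\sigma$. From $n\ge(a+3)/\delta$ we get $b\ge(1-\delta)Y+2+1/\delta$. Therefore
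\[
b-(1-\delta)X-1-\sigma\ \ge\ \frac1\delta+\frac{11}2\delta-\frac92-\frac17\ \ge\ \sqrt{22}-\frac{65}{14}\ >0 .
\]

3) \emph{At most one tile sticks out.} The function $u+v$ takes the values $0,\rho_+,\rho_-,\rho_++\rho_-$ at the vertices of $R_\theta U$. Let $(u_0,v_0)+R_\theta U$ be the upper right rhombus of the array. Since it lies in $B$,
\[
u_0+\rho_-\le b+\delta,\qquad v_0+2\rho_+-\rho_-\le a+\delta .
\]
Adding these gives $u_0+v_0+\rho_+\le n+2\delta-\rho_+<x$. So the lower tile of this rhombus lies in the large triangle. On every other rhombus
\[
u+v\le u_0+v_0-1/\rho_++\rho_++\rho_-\le u_0+v_0+\rho_+<x,
\]
because $\rho_+\rho_-\le1$. We have packed $a^2+b^2+2a(b+1)-1=n^2+2a-1$ tiles. Taking $x=\sqrt{N+9}$ gives the last assertion. \qed
\end{pf}

We turn to arbitrary convex containers. Let $K$ be a triangle. Directions of lines are elements of $\mathbb R/\pi\mathbb Z$, and $G$ denotes the subgroup generated by the angles of $K$. It is finite if all the angles are rational multiples of $\pi$, and dense otherwise. The \emph{tangent directions} of a convex body are taken at the boundary points that have a unique supporting line.

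\begin{thm}\label{t:3}
Let $K$ be a triangle and $P$ a planar convex body.
\begin{enumerate}[(i)]
\item If $G$ is infinite, or if the tangent directions of $P$ lie in one coset of $G$, then $W(xP)=o(x)$.
\item In all other cases $W(xP)=\Theta(x)$.
\end{enumerate}
In particular, for equilateral $K$ the waste is $O(1)$ if $P$ is a polygon whose angles are all $\pi/3$ or $2\pi/3$, and is $\Theta(x)$ for every other $P$.
\end{thm}

We do not determine the exact order in case (i) in general. The proof of (i) uses reflections to produce many directions, as happens in the pinwheel tiling \cite{Rad}. The proof of (ii) adapts the principle of Roth and Vaughan \cite{RV} that a change of direction forces waste, applied along paths as in \cite{Bui2}.

\begin{pf}
(i) A \emph{frame} is the set of the three side directions of a tile. Theorem \ref{t:1} applies to every frame.

1) Let $A$ be a region whose boundary consists of finitely many segments with directions in one frame, and finitely many exceptional curves of total length $L$. We claim that
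\begin{equation}\label{e:near}
\limsup_{x\to\infty}W(xA)/x\le CL,
\end{equation}
with $C$ depending only on $K$. Take a grid of mesh $\eta$ in two directions of the frame. Let $E$ be the union of the cells that meet the exceptional curves. The part of $A$ outside $E$ is of Type 2. The boundary of $A\cap E$ has length $O(L)+o(1)$ as $\eta\to0$. Now \eqref{e:near} follows from Theorem \ref{t:1}(ii) and \eqref{e:triv}.

2) Call two frames \emph{adjacent} if they share at least two directions. Reflecting a tile in one of its angle bisectors gives an adjacent frame. The bisectors at two vertices meet at the angle $\pi/2+\gamma/2$, where $\gamma$ is the third angle. So reflecting at these two vertices in turn rotates the frame by $\gamma$ or $-\gamma$ modulo $\pi$, according to the order. Consequently a frame $F$ is joined to each $F+g$, $g\in G$, by a chain of adjacent frames.

3) Fix a small $\varepsilon>0$. The tangent of $\partial P$ turns monotonically. Hence there are finitely many disjoint closed arcs of $\partial P$, on each of which the supporting lines turn by less than $\varepsilon$, such that the gaps between the arcs have total length less than $\varepsilon$. By the hypothesis, we can fix $F$ and assign to each arc a frame $F+g$ having a direction within $2\varepsilon$ of all supporting lines of the arc. By 2), these frames occur in their cyclic order in a closed chain $F_1,\dots,F_J$ of adjacent frames.

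Remove a disc of circumference less than $\varepsilon$ from the interior of $P$. From its centre draw $J$ rays that leave $P$ through the gaps. They divide $P$ into sectors, which we label $F_1,\dots,F_J$ in order. We choose the rays so that each arc belongs to a sector carrying its own frame. Outside the disc, replace each ray by a staircase in two directions shared by the frames on its two sides. If the steps are small enough, the staircases are disjoint and still end in the gaps.

In the coordinates of a suitable acute angle of its frame, each arc is a graph with Lipschitz constant $O(\varepsilon)$, and $P$ lies below it. Divide the arc into short pieces and cut off a Type 3 shape under each piece. If the pieces are short enough, these shapes lie in the sector of the arc and do not overlap. Their widths add up to at most a constant times the perimeter of $P$.

What remains of each sector is a region as in 1). Its exceptional curves lie in the gaps and on the circle. Theorem \ref{t:1}(iii), \eqref{e:near}, and \eqref{e:triv} for the disc now give
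\[
\limsup_{x\to\infty}W(xP)/x=O(\sqrt\varepsilon),
\]
with a constant depending only on $K$ and $P$. Let $\varepsilon\to0$.

(ii) The upper bound is \eqref{e:triv}. For the lower bound, use Euclidean coordinates, scaled so that $K$ has diameter $1$. The three sides of a tile $T$ determine the same point $\vartheta(T)$ of the circle $(\mathbb R/\pi\mathbb Z)/G$. Define $\vartheta$ for a half-plane by its boundary line, and write $\|\cdot\|$ for distance on this circle.

1) Consider a finite family of tiles together with at most one half-plane. Let $\nu$ be the number of members containing a point. Let $Q\supset Q'\supset Q''$ be concentric axis-parallel squares of sides $10$, $8$, $4$, and put $\omega(Q)=\int_Q|\nu-1|$. We claim that any members $T,T'$ meeting $Q''$ satisfy
\begin{equation}\label{e:angle}
\|\vartheta(T)-\vartheta(T')\|\le C\omega(Q).
\end{equation}

We may assume that $\omega=\omega(Q)$ is small. Then boundedly many members meet $Q'$. Draw horizontal lines through their vertices, and through the points where their edges cross one another or $\partial Q'$. These lines cut $Q'$ into boundedly many slabs. Do the same with vertical lines. Call a slab \emph{wide} if its thickness is at least a small constant $\eta$.

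Each of $T,T'$ contains an axis-parallel square of fixed size inside $Q'$. Choose a random point in each of these squares, and join the two points by a horizontal segment followed by a vertical one. If $\eta$ and $\omega$ are small, then with positive probability both segments run inside wide slabs, and $\nu=1$ near all their endpoints. Fix such a path.

The edges cut a wide slab into trapezoids on which $\nu$ is constant. A trapezoid with $\nu\ne1$ has area at most $\omega$, so the directions of its legs differ by at most $2\omega/\eta^2$. Consider two consecutive stretches of a segment on which $\nu=1$. All edges crossed between them have directions within $O(\omega)$ of each other. Either the two stretches lie in the same member, or each of the two members has one of these edges. So $\vartheta$ changes by $O(\omega)$ from one stretch to the next. There are boundedly many stretches, and \eqref{e:angle} follows.

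2) Choose smooth points $y_1,y_2$ of $\partial P$ whose tangent directions have distance $d>0$ modulo $G$. The chord $y_1y_2$ passes through the interior of $P$. For a small fixed $\delta>0$, take chords of $xP$ parallel to it, spaced $20$ apart, with endpoints within $\delta x$ of $xy_1$ and $xy_2$. Their number is of order $x$. On each chord mark points at spacings between $\frac12$ and $1$, including both endpoints, and centre a square $Q$ at every marked point.

Let $\nu_0$ be the multiplicity function of an optimal packing of $xP$, so that
\begin{equation}\label{e:int}
W(xP)=\int|\nu_0-\mathbf 1_{xP}| .
\end{equation}
By convexity, a square $Q$ that meets $\partial(xP)$ lies within a bounded distance of an endpoint of its chord, with a bound independent of small $\delta$. For such a square, add to the packing an outer supporting half-plane at that endpoint. The supporting lines of $P$ vary continuously at $y_1$ and $y_2$. So along one chord
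\begin{equation}\label{e:chord}
\sum_Q\omega(Q)\le\sum_Q\int_Q|\nu_0-\mathbf 1_{xP}|+e(\delta),
\end{equation}
where $e(\delta)\to0$ as $\delta\to0$. For small $\delta$, the values of $\vartheta$ on the two half-planes differ by at least $d/2$.

If the left side of \eqref{e:chord} is less than $1$, then every marked point has a member within distance $1$. Choose one for each marked point, taking the half-planes at the endpoints, and apply \eqref{e:angle} to consecutive choices. In either case the left side of \eqref{e:chord} is at least $\min(1,d/(2C))$. Fix $\delta$ so that $e(\delta)$ is less than half of this. Each point lies in boundedly many squares, so summing over the chords shows that $W(xP)$ is at least a constant times $x$.

For equilateral $K$ the cosets of $G$ are exactly the frames. The last assertion therefore follows from (ii) and Theorem \ref{t:1}(ii). \qed
\end{pf}

\section{Covering Waste Problem}\label{CWP}

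The same bounds hold for coverings. A tilted array has a hole at every vertex, however, so Type 1 needs a different construction. One of its steps joins two differently tilted blocks along a staircase, a device used for squares in \cite{Bui,McC}.

\begin{thm}\label{t:4}
Let $K$ be a triangle or a non-rectangular parallelogram. Then
\begin{enumerate}[(i)]
\item $W'(T_1)$ is bounded by a constant depending only on $K$ and $M$.
\item $W'(xT_2)=O(1)$ for each fixed $T_2$.
\item $W'(xT_3)\le C\sqrt\varepsilon\,ax$ for large $x$, where $C$ depends only on $K$.
\end{enumerate}
In particular, $W'(xK)=O(1)$. Moreover, Theorem \ref{t:3} holds with $W'$ in place of $W$.
\end{thm}

\begin{pf}
(i) We use the coordinates of Section \ref{pre}, with areas scaled so that $S(U)=1$. Let the sides of the box be of order $x$, where $x$ is large. Call a region $Z$ \emph{good} if it can be covered by $S(Z)+O(1)$ congruent copies of $(1+O(x^{-2}))U$. We shall show, with uniform constants, that the box is good. This suffices: apply it to the box enlarged by a factor $1+Cx^{-2}$, and shrink the covering back.

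Suppose that $Z$ is convex, contains a disc of radius of order $x$, and is covered in this way except within distance $O(1/x)$ of its boundary. Then $Z$ is good, since we may dilate the covering by $1+Cx^{-2}$ about the centre of the disc. In particular, moving the vertices of the convex quadrilaterals below by $O(1/x)$ preserves goodness.

1) \emph{Blocks.} Identify a triple $H=(\alpha,\beta,\mu)$ of numbers of size $O(1/x)$ with the linear map
\[
H(u,v)=(-\mu u-\beta v,\ \alpha u+\mu v).
\]
Up to $O(x^{-2})$, the map $I+H$ has determinant $1$, gives horizontal lines the direction $(1,\alpha)$, and gives vertical lines the direction $(-\beta,1)$. Call $H$ \emph{admissible} if
\begin{equation}\label{e:adm}
(\alpha-q\mu/c)(\beta-p\mu/c)\le0 .
\end{equation}
In that case put $\theta=\mu/c$, $s=\alpha-q\theta$ and $t=\beta-p\theta$. Rotate the covering of Lemma \ref{l:1} through $\theta$. By \eqref{e:rot},
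\[
R_\theta\begin{pmatrix}1&-t\\ s&1\end{pmatrix}=I+H+O(x^{-2}).
\]
We obtain a covering of the plane by congruent copies $U_z$ of $U$, $z\in\mathbb Z^2$, in which $U_z$ lies within $O(1/x)$ of $(I+H)(z+U)$ whenever $|z|=O(x)$.

Let $m,n$ be integers of order $x$. The \emph{block} $(I+H)([0,m]\times[0,n])$ has area $mn+O(1)$. Copies with $z\notin[0,m)\times[0,n)$ enter it only to depth $O(1/x)$. So the block is good.

2) \emph{Slanted parallelograms.} Let $Z$ have horizontal sides of length $a$, height $b$, and lateral sides in the direction $(-\beta,1)$. Here $a,b$ are of order $x$ and $\beta=O(1/x)$. We claim that $Z$ is good if $|\beta|\ge M_0/x$, where $M_0$ depends only on $K$ and on the bounds for $a/x$ and $b/x$.

Cutting parallel to the lateral sides, we may assume $b\ge4a$. By \eqref{e:adm}, the triple $(0,\beta,\mu)$ is admissible when $\mu$ lies between $0$ and $c\beta/p$. Take $m_1=\lceil a\rceil$ if $\beta>0$, and $m_1=\lfloor a\rfloor-1$ if $\beta<0$. Put $m_2=m_1+1$ and $\mu_k=1-a/m_k$. Then $\beta\mu_k\ge0$ and $|\mu_k|\le3/a$, so both triples $(0,\beta,\mu_k)$ are admissible when $M_0$ is large.

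As in \eqref{e:N}, write $\lceil ab\rceil=m_1n_1+m_2n_2$. The two corresponding blocks have width $a$ and heights
\[
n_k(1+\mu_k)=m_kn_k/a+O(1/x).
\]
Placed one above the other, they agree with $Z$ up to $O(1/x)$. This proves the claim. Exchanging $u$ and $v$ gives the same statement for a parallelogram with two vertical sides and two sides in a direction $(1,\alpha)$, where $|\alpha|\ge M_0/x$.

3) \emph{Corner pieces.} Let $w,h$ be integers of order $x$, let $\lambda=O(x)$, and put
\[
\Delta=\bigl(w^{-2},\ h^{-2},\ (wh)^{-1}\bigr),\qquad \ell(u,v)=u/w+v/h-1 .
\]
Suppose that $H^-$ and $H^+=H^-+\lambda\Delta$ are both admissible. Define the affine maps
\[
f^-(z)=z+H^-z,\qquad f^+(z)=f^-(z)+\lambda\,\ell(z)\,(-1/h,\ 1/w).
\]
Their linear parts are $I+H^\pm$, and they agree on the line $\ell=0$. Let $f=f^-$ where $\ell\le0$ and $f=f^+$ where $\ell\ge0$. Then $f$ is a homeomorphism, and $Z=f([0,w]\times[0,h])$ is a convex quadrilateral of area $wh+O(1)$. The directions of its left and bottom sides are determined by $H^-$, and those of its right and top sides by $H^+$. We show that $Z$ is good.

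By 1), there are two coverings of the plane whose members $U_z^\pm$ lie within $O(1/x)$ of $f^\pm(z+U)$ for $|z|=O(x)$. Let $e=(D/x,D/x)$ with $D$ a large constant. Select $U_z^-$ when $\ell(z)<0$, and $U_z^+-e$ when $\ell(z)\ge0$.

Suppose that a point $y\in Z$ lies in no selected copy. Then
\[
y\in U_z^-\cap(U_{z'}^+-e)\qquad\text{for some }z,z'\text{ with }\ell(z')<0\le\ell(z).
\]
Both coefficients of $\ell$ are positive, so $z'_k\le z_k-1$ in some coordinate $k$. The points $z,z'$ are within $O(1)$ of $y$, and hence of a point $y_0$ with $\ell(y_0)=0$. Put $d=f(y_0)-y_0$. Then $U_z^-$ and $U_{z'}^+$ lie within $C/x$ of $z+d+U$ and $z'+d+U$ respectively, where $C$ is independent of $D$ for large $x$. Therefore
\[
z_k+d_k-C/x\ \le\ y_k\ \le\ z'_k+1+d_k+(C-D)/x,
\]
which is impossible if $D>2C$.

So the selected copies cover $Z$. Each of those near $Z$ lies within $O(1/x)$ of the corresponding set $f(z+U)$. Hence the $wh$ copies with $z\in[0,w)\times[0,h)$ cover $Z$ except within $O(1/x)$ of its boundary, and $Z$ is good.

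4) \emph{Assembly.} Let the box be $[0,a]\times[0,b]$. Choose integers $w\le a/3$ and $h\le b/3$, both of order $x$, with $w/h\ge\max(p/c,\,c/q)$. Put $\kappa=M_1x$ with $M_1$ a large constant. We use the following four corner pieces.
\[
\begin{array}{l|c|c|c}
 & H^- & H^+ & \lambda\\ \hline
\text{lower left} & 0 & \kappa\Delta & \kappa\\
\text{lower right} & \kappa\,(0,\,h^{-2},\,(wh)^{-1}) & -\kappa\,(w^{-2},\,0,\,0) & -\kappa\\
\text{upper left} & \kappa\,(w^{-2},\,0,\,0) & -\kappa\,(0,\,h^{-2},\,(wh)^{-1}) & -\kappa\\
\text{upper right} & -\kappa\Delta & 0 & \kappa
\end{array}
\]
All eight triples satisfy \eqref{e:adm}, by the choice of $w/h$. At the corner for which it is named, each piece has one exactly horizontal and one exactly vertical side. Translate it into that corner of the box.

Facing sides of neighbouring pieces are parallel up to $O(x^{-2})$. They have $\beta=\kappa/h^2$ for the two lower pieces and $\beta=-\kappa/h^2$ for the two upper pieces. They have $\alpha=\kappa/w^2$ for the two left pieces and $\alpha=-\kappa/w^2$ for the two right pieces.

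The central box $[w,\lfloor a\rfloor-w]\times[h,\lfloor b\rfloor-h]$ has integer sides, so it is good. Between the two lower pieces, take the part of the strip $0\le v\le h$ bounded by the lines of their facing sides. It agrees up to $O(1/x)$ with a parallelogram as in 2), so it is good if $M_1$ is large. Do the same along the other three sides of the box.

All vertices of these nine good regions are within $O(1)$ of the corresponding vertices of the $3\times3$ grid determined by the central box. Neighbouring regions are bounded by a common line. Hence the nine regions partition the box, apart from four sets of bounded diameter at the vertices of the central box. These sets cost $O(1)$ further copies of $U$. Thus the box is good, and (i) is proved.

(ii) Use the dissection in the proof of Theorem \ref{t:1}(ii), and cover each box by (i). No tile has to be discarded.

(iii) Use the columns in the proof of Theorem \ref{t:1}(iii), levelling each at its highest point.

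Finally, the proof of Theorem \ref{t:3}(i) uses only Theorem \ref{t:1}, \eqref{e:triv} and subadditivity, all of which now hold for $W'$. In the proof of Theorem \ref{t:3}(ii), estimate \eqref{e:angle} allows overlaps, and \eqref{e:int} holds for $W'$ when $\nu_0$ is the multiplicity function of an optimal covering. So that proof applies unchanged. \qed
\end{pf}

\end{document}
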